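\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,shuffle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\iR}{\hat{\mathcal{R}}}
\newcommand{\fR}{\underline{\hat{\mathcal{R}}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\QSym}{\textsf{QSym}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}
\title{Shuffle products for involution words in type D}
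\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg and Pawlowski conjectured that, once the two generators at the fork of the Coxeter diagram are identified, the involution words for the longest element of $D_n$ are equinumerous with the standard tableaux of a staircase shape with one repeated row. We prove this conjecture for all $n$, in both its ordinary and its twisted form. More generally, we treat every signed permutation that negates a final segment of $1,2,\dots,n$. Under a canonical morphism from the bialgebra of words to the quasi-symmetric functions, the words in question have the same image, up to a power of two, as a shuffle product of two sets of reduced words. As a second application of this morphism, we prove Marberg's conjecture that it sends exotic Knuth equivalence classes to symmetric functions.
\end{abstract}

\tableofcontents

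\section{Introduction}

Let $n\geq 2$ and write $[n]=\{1,2,\dots,n\}$. Denote by $B_n$ the group of permutations $y$ of $\{\pm1,\dots,\pm n\}$ with $y(-i)=-y(i)$. The Coxeter group $D_n\subset B_n$ has simple generators
\[
s_1=(-2,1)(-1,2)\qquad\text{and}\qquad s_i=(i-1,i)(-i+1,-i)\quad\text{for }2\leq i\leq n .
\]
Conjugation by $t_0=(-1,1)$ is the diagram automorphism exchanging $s_1$ and $s_2$.

Call $i\geq 2$ an \emph{ascent} of $y\in B_n$ if $y(i-1)<y(i)$, and call $1$ an ascent if $y(-1)<y(2)$. When $y=y^{-1}$, set
\[
y\rtimes s_i=\begin{cases} ys_i&\text{if }s_iy=ys_i,\\ s_iys_i&\text{otherwise.}\end{cases}
\]
An \emph{involution word} for $y$ is a word $a_1a_2\cdots a_N$ for which there are elements $y_0,y_1,\dots,y_N=y$ such that $y_0\in\{1,t_0\}$, each $a_j$ is an ascent of $y_{j-1}$, and $y_j=y_{j-1}\rtimes s_{a_j}$. Let $\iR(y)$ be the set of these words. They label the saturated chains in the weak order of Richardson and Springer \cite{RS}. For $y\in D_n$ they are the usual type D involution words of $y$. For $y\notin D_n$ they are the twisted involution words of $t_0y\in D_n$.

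The \emph{folding} $\underline a$ of a word $a$ is given by changing each letter $1$ to $2$. Let $\fR(y)=\{\underline a: a\in\iR(y)\}$. For $0\leq d\leq n$, let $y_{d,n}\in B_n$ be the element that negates the last $d$ numbers in $[n]$ and fixes the others. For example:
\[
\begin{aligned}
\iR(y_{2,3})&=\{1231,\ 1232,\ 2131,\ 2132,\ 1323,\ 2313,\ 3123,\ 3213\},\\
\fR(y_{2,3})&=\{2232,\ 2323,\ 3223\}.
\end{aligned}
\]
If $w_0$ is the longest element of $D_n$, then $\{w_0,t_0w_0\}=\{y_{n-1,n},y_{n,n}\}$, and $w_0$ is the element with an even number of signs.

Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. Let $\lambda(n,k)$ be the partition formed from $(n-1,n-2,\dots,1)$ by inserting one more part equal to $k$. Our main result is the following statement, which Marberg and Pawlowski conjectured at the end of \cite{MP}.

\begin{theorem}\label{conj-thm}
It holds that $|\fR(w_0)|=f^{\lambda(n,\lfloor n/2\rfloor)}$ and $|\fR(t_0w_0)|=f^{\lambda(n,\lceil n/2\rceil-1)}$.
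\end{theorem}

For $n=3,4,5,6$ these numbers are $3$, $70$, $5775$, $10720710$ and $3$, $35$, $5775$, $3573570$.

The involution words of the longest element were counted in type A by Hamaker, Marberg, and Pawlowski \cite{HMP}, and in types B and C in \cite{MP}. Theorem~\ref{conj-thm} handles the remaining classical type. Folding is already needed for ordinary reduced words: Billey and Haiman \cite{BH} showed that the folded reduced words of $w_0\in D_n$ are counted by standard tableaux of a single shape.

We will prove a product formula that holds for every $d$. Let $R_k$ be the rectangular partition with $k$ parts equal to $n-k$. Throughout the paper, given $0\leq d\leq n$, we set
\begin{equation}\label{k-eq}
k=\lfloor d/2\rfloor,\qquad k'=\lceil d/2\rceil,\qquad N=|R_k|+|R_{k'}|=\lfloor d(2n-d)/2\rfloor .
\end{equation}

\begin{theorem}\label{count-thm}
If $0\leq d\leq n$ then $|\fR(y_{d,n})|=2^{-k}\binom{N}{|R_k|}f^{R_k}f^{R_{k'}}$.
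\end{theorem}

For instance, $10720710=2^{-3}\binom{18}{9}\cdot 42^2$.

In Marberg's paper \cite{M1}, a formula of the same shape in type A is proved by forming a shuffle product in a bialgebra of words $\bW$, and then applying a canonical morphism out of $\bW$. We use the morphism $\Psi:\bW\to\QSym$ from \cite{M1} that sends a word to its peak quasi-symmetric function.

Let $[\pi_k]\in\bW$ be the sum of the reduced words of the permutation $\pi_k=(n-k+1)\cdots n\,1\cdots(n-k)$. Write $\nabla_\shuffle$ for the product of $\bW$ and $S_\lambda$ for the Schur $S$-function of $\lambda$. These notions are reviewed in Section~\ref{prelim-sect}.

\begin{theorem}\label{main-thm}
If $0\leq d\leq n$ then
\[
2^k\sum_{b\in\fR(y_{d,n})}\Psi(b)=\Psi\bigl(\nabla_\shuffle([\pi_k]\otimes[\pi_{k'}])\bigr)=S_{R_k}S_{R_{k'}}.
\]
If $d\in\{n-1,n\}$ then $\sum_{b\in\fR(y_{d,n})}\Psi(b)=S_{\lambda(n,k)}$.
\end{theorem}

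In contrast to \cite{M1}, the two sides of the first equality are different elements of $\bW$ before $\Psi$ is applied. We compare them using geometry. The nondegenerate subspaces of a quadratic space form a symmetric variety that is open in a Grassmannian. The strata responsible for $\iR(y_{d,n})$ turn out to be dense in ordinary Schubert cells, and the cells that occur are indexed by the terms of $s_{R_k}s_{R_{k'}}$.

The description of $\Psi$ used in this argument also settles a second conjecture. \emph{Exotic Knuth equivalence} is the congruence on words generated by
\begin{equation}\label{exotic-eq}
bac\sim bca,\qquad acb\sim cab,\qquad abb\sim bab\sim bba,\qquad xyzy\sim yzyx
\end{equation}
for all letters $a<b<c$ and $x\leq y<z$. This relation arose in Marberg's study \cite{M2} of the word relations whose classes have symmetric images under $\Psi$. The following was conjectured there.

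\begin{theorem}\label{exotic-thm}
If $E$ is an exotic Knuth equivalence class then $\sum_{w\in E}\Psi(w)$ is symmetric.
\end{theorem}

The stronger conjecture in \cite{M2}, that these functions are Schur positive, is not proved here.

The paper is arranged as follows. Section~\ref{prelim-sect} contains background material. In Section~\ref{fold-sect} we determine the fibers of the folding map, and in Section~\ref{dd-sect} we compute $\Psi$ in terms of divided differences. Section~\ref{geom-sect} contains the geometric argument. Theorems~\ref{conj-thm}, \ref{count-thm}, and \ref{main-thm} are proved in Section~\ref{prod-sect}, and Theorem~\ref{exotic-thm} in Section~\ref{exotic-sect}.

\section{Preliminaries}\label{prelim-sect}

Algebras and cohomology rings have rational coefficients. Varieties are defined over $\CC$.

\subsection{The bialgebra of words}

A \emph{word} has positive integer letters. The bialgebra $\bW$ of \cite[\S3]{M1} has a basis of pairs $[w,m]$, where $w$ is a word with letters in $[m]$. Its coproduct is deconcatenation. The product $\nabla_\shuffle([v,m]\otimes[w,m'])$ is the sum of the pairs $[u,m+m']$ in which $u$ is a shuffle of $v$ with the word formed by adding $m$ to each letter of $w$.

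Let $\zeta(w)$ count the factorizations of $w$ into a strictly decreasing word followed by a weakly increasing word. This is the character called $\zeta_{>|\leq}$ in \cite{M1}. By the universal property of $\QSym$ (see \cite{ABS} and \cite[Theorem 5.2]{M1}), it determines a bialgebra morphism $\Psi:\bW\to\QSym$. The value of $\Psi$ at $[w,m]$ does not depend on $m$, so we write it as $\Psi(w)$. In the variables $t_1,\dots,t_M$ it is
\[
\Psi(w)(t_1,\dots,t_M)=\sum_{w=w^1w^2\cdots w^M}\ \prod_{j=1}^M\zeta(w^j)\,t_j^{|w^j|},
\]
where the factors may be empty and $|w|$ is the number of letters in $w$. In particular, the coefficient of $t_1t_2\cdots t_{|w|}$ in $\Psi(w)$ is $2^{|w|}$.

It will be convenient to package $\zeta$ as a series in noncommuting variables $u_1,u_2,\dots$. Let
\begin{equation}\label{Z-eq}
Z_m(t)=(1+tu_m)\cdots(1+tu_1)(1-tu_1)^{-1}\cdots(1-tu_m)^{-1}.
\end{equation}
Then, with the sum over all words with letters in $[m]$,
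\begin{equation}\label{cauchy-eq}
Z_m(t_1)\cdots Z_m(t_M)=\sum_w\Psi(w)(t_1,\dots,t_M)\,u_{w_1}u_{w_2}\cdots u_{w_{|w|}}.
\end{equation}

\subsection{Schur $S$-functions}

We follow the notation of \cite{Mac} for symmetric functions. Let $\Gamma=\QQ[p_1,p_3,p_5,\dots]$. Let $\Theta$ be the algebra morphism with $\Theta(p_r)=2p_r$ for odd $r$ and $\Theta(p_r)=0$ for even $r$. The elements $q_r=\Theta(h_r)=\Theta(e_r)$ satisfy
\[
\sum_{r\geq0}q_r=\exp\Bigl(2\sum_{r\text{ odd}}p_r/r\Bigr).
\]
The \emph{Schur $S$-function} of $\mu$ is $S_\mu=\Theta(s_\mu)=\det(q_{\mu_i+j-i})$. It is unchanged when $\mu$ is transposed.

The permutation $\pi_k$ has $f^{R_k}$ reduced words, and its Stanley symmetric function is $s_{R_k}$, up to a transpose that depends on conventions \cite{Stanley}. By \cite[Proposition 6.1]{M1} and the proof of \cite[Proposition 5.7]{M1}, we therefore have
\begin{equation}\label{pi-eq}
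\Psi([\pi_k])=S_{R_k}.
\end{equation}

Let $\cM$ be the set of partitions $\mu$ with at most $d$ parts such that
\[
\mu_i+\mu_{d+1-i}=2n-d\ \text{ for }1\leq i\leq k,\qquad\text{and}\qquad \mu_{k+1}=n-k-1\ \text{ if $d$ is odd}.
\]
Each $\mu\in\cM$ has size $N$. The following is a case of the Littlewood--Richardson rule for two rectangles.

\begin{lemma}[See {\cite[Theorem 2.4]{Okada}}]\label{rect-lem}
It holds that $s_{R_k}s_{R_{k'}}=\sum_{\mu\in\cM}s_\mu$.
\end{lemma}

\subsection{Signed involutions}

The group $B_n$ acts on the span of variables $x_1,\dots,x_n$ by $y(x_i)=x_{y(i)}$, where $x_{-i}=-x_i$. The positive roots of $D_n$ are $x_j\pm x_i$ for $1\leq i<j\leq n$. The simple roots are
\[
\alpha_1=x_1+x_2\qquad\text{and}\qquad\alpha_i=x_i-x_{i-1}\quad\text{for }i\geq2.
\]
Thus $i$ is an ascent of $y$ if and only if $y(\alpha_i)$ is positive. Let $\ell(y)$ count the positive roots that $y\in B_n$ makes negative. The elements with $\ell(y)=0$ are $1$ and $t_0$.

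For an involution $y$, let $\nu(y)$ be the dimension of its $(-1)$-eigenspace, and define its \emph{height} to be $\hgt(y)=\frac12(\ell(y)+\nu(y))$.

\begin{lemma}\label{ht-lem}
The difference $\hgt(y\rtimes s_i)-\hgt(y)$ is $1$ if $i$ is an ascent of $y$, and is $-1$ otherwise.
\end{lemma}

\begin{proof}
If $s_i$ commutes with $y$ then $y(\alpha_i)=\pm\alpha_i$, and both $\ell$ and $\nu$ change by this sign. Otherwise $\nu$ is unchanged. In this case $y(\alpha_i)$ and $s_iy(\alpha_i)$ have the same sign, so $\ell(s_iys_i)=\ell(y)\pm2$ according to this sign.
\end{proof}

Let $\tau=t_0^d$. Every involution word for $y_{d,n}$ starts from $y_0=\tau$. Since $\ell(y_{d,n})=d(2n-d-1)$ and $\nu(y_{d,n})=d$, we have
\begin{equation}\label{ht-eq}
\hgt(y_{d,n})-\hgt(\tau)=N.
\end{equation}
Hence all words in $\iR(y_{d,n})$ have $N$ letters.

\section{Folded words}\label{fold-sect}

Let $o(a)$ be the number of letters of $a$ that belong to $\{1,2\}$. The following is an analogue for involution words of a count in \cite[\S3]{BH}.

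\begin{proposition}\label{fold-prop}
Each $b\in\fR(y_{d,n})$ is the folding of exactly $2^{o(b)-k}$ words in $\iR(y_{d,n})$.
\end{proposition}

For the proof, we draw an involution $y\in B_n$ as a diagram on $[n]$. A position $i$ with $y(i)=\pm i$ is a \emph{point} with sign $\pm$. Two positions $i\neq j$ with $y(i)=\pm j$ are joined by an \emph{arc} with sign $\pm$.

The diagram of $s_i$ has a single arc, which is negative if and only if $i=1$. The passage from $y$ to $y\rtimes s_i$ depends on what $y$ has in the two positions joined by this arc:
\begin{enumerate}
\item[(1)] Two positive points become an arc with the sign of $s_i$.
\item[(2)] An arc with sign opposite to that of $s_i$ becomes two negative points.
\item[(3)] The moves (1) and (2) may occur in reverse. In this case $i$ is not an ascent of $y$.
\item[(4)] In all other cases the two positions are interchanged. If $i=1$, then every arc with an endpoint in these positions also changes sign.
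\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{fold-prop}]
Fix $a\in\iR(y_{d,n})$ with $\underline a=b$, and follow the diagrams from $\tau$ to $y_{d,n}$. Arcs are created by move (1), carried along by move (4), and destroyed by move (2). The first and last diagrams have no arcs, and the last has $2k$ more negative points. So exactly $k$ arcs occur.

Call step $j$ a \emph{fork step} if $a_j\in\{1,2\}$. A fork step \emph{meets} an arc if it creates the arc, destroys it, or moves one of its endpoints. The words $a'$ with $\underline{a'}=b$ correspond to sets $T$ of fork steps, where $a'$ is formed from $a$ by exchanging $1$ and $2$ at the steps in $T$.

We claim that $a'\in\iR(y_{d,n})$ if and only if each arc is met by an even number of steps in $T$. Apply $a$ and $a'$ to $\tau$ in parallel, and suppose that the parity condition holds for the arcs destroyed so far. By induction, the two current diagrams agree apart from the signs of their arcs. Moreover, an arc has different signs in the two diagrams exactly when it has been met by an odd number of steps in $T$.

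When $a$ next destroys an arc, $a'$ therefore performs move (2) if the parity condition holds for that arc, and move (3) if it fails. In the second case $a'$ is not an involution word. If the condition never fails, then $a'$ leads from $\tau$ to $y_{d,n}$ in $N$ steps. All of these steps are then ascents, by Lemma~\ref{ht-lem} and \eqref{ht-eq}. This proves the claim.

It remains to check that these $k$ linear conditions on $T$ are independent modulo $2$. If they are not, then there is a nonempty set $C$ of arcs such that each fork step meets either zero or two arcs in $C$. Every arc is met by some fork step, since otherwise it would stay positive and could not be destroyed.

Consider the first fork step that meets $C$. As it meets two arcs in $C$, it has type (4), and one of these arcs already has an endpoint in position $1$. But only a fork step can place an endpoint in position $1$. Thus an earlier fork step meets $C$, which is a contradiction.
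\end{proof}

\begin{example}
For $y_{2,3}$ we have $k=1$. The words $2232$, $2323$, and $3223$ have $4$, $2$, and $2$ preimages in the list from the introduction.
\end{example}

\section{Divided differences}\label{dd-sect}

For $m\geq2$, let $A_m=\Gamma[x_1,\dots,x_m]$, graded so that $\deg p_r=r$ and $\deg x_i=1$. Extend the action of $s_i$ on the variables to a ring automorphism of $A_m$ by setting, for odd $r$,
\[
s_1(p_r)=p_r-x_1^r-x_2^r\qquad\text{and}\qquad s_i(p_r)=p_r\quad\text{for }i\geq2 .
\]
The operators $\partial_if=(f-s_if)/\alpha_i$ preserve $A_m$. They satisfy $\partial_i^2=0$ and $\partial_1\partial_2=\partial_2\partial_1$. For a word $a=a_1a_2\cdots a_N$, let
\[
\partial^a=\partial_{a_N}\cdots\partial_{a_2}\partial_{a_1}.
\]

The next result is essentially Billey and Haiman's relation \cite{BH} between the Schubert polynomials and the Stanley symmetric functions of type D; see also \cite{FK}. We give a direct proof in the form that we need. As in \cite{M1}, the point is that $\Psi$ is determined by the single character $\zeta$.

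\begin{proposition}\label{dd-prop}
Suppose $f\in A_n$ is homogeneous of degree $N$, and let $m>n+N$. Then
\[
\sum_{a\in[m]^N}2^{-o(a)}\,(\partial^af)\,\Psi(\underline a)=f\big|_{x_1=\dots=x_n=0}.
\]
\end{proposition}

\begin{proof}
Let $\epsilon:A_m\to\QQ$ extract the constant term. For $t\in\QQ$, let $T(t)$ be the automorphism of $A_m$ that fixes each $x_i$ and sends $p_r\mapsto p_r+t^r$. It commutes with every $\partial_i$. Also let
\[
D(t)=(1+t\partial_m)\cdots(1+t\partial_3)(1+t\partial_2)(1+t\partial_1)(1+t\partial_3)\cdots(1+t\partial_m).
\]

Consider the algebra anti-homomorphism with $u_1\mapsto0$, with $u_2\mapsto\frac12(\partial_1+\partial_2)$, and with $u_i\mapsto\partial_i$ for $i\geq3$. It sends $(1+tu_2)(1-tu_2)^{-1}$ to $(1+t\partial_2)(1+t\partial_1)$, so it sends $Z_m(t)$ to $D(t)$. By \eqref{cauchy-eq}, the proposition follows once we show that
\begin{equation}\label{DT-eq}
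\epsilon\,D(t_M)\cdots D(t_1)g=\epsilon\,T(t_1)\cdots T(t_M)g
\end{equation}
for all $t_1,\dots,t_M\in\QQ$ and all $g\in A_n$ of degree at most $N$.

View elements of $A_m$ as functions of the independent coordinates $p_r$ and $x_i$. At any point where $\alpha_i=-t$, the functions $(1+t\partial_i)h$ and $s_ih$ have the same value. Start at the point $v$ where $x_m=-t$ and all other coordinates vanish, and apply this observation to the factors of $D(t)$ from left to right:
\begin{itemize}
\item The factors indexed by $m,\dots,3,2$ move the entry $-t$ from $x_m$ to $x_1$.
\item The factor indexed by $1$ produces the point with $x_1=0$, $x_2=t$, and $p_r=t^r$.
\item The remaining factors move the entry $t$ from $x_2$ to $x_m$.
\end{itemize}
The relevant root has value $-t$ at each stage. Hence $(D(t)h)(v)=h(v')$, where $v'$ has $p_r=t^r$ and $x_m=t$ and $x_i=0$ for $i<m$. If neither $h$ nor $D(t)h$ involves $x_m$, then this says that $\epsilon D(t)h=\epsilon T(t)h$.

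Each $\partial_i$ lowers degrees and maps $A_j$ into $A_{j+1}$ for $2\leq j<m$. Since $m>n+N$, no iterated divided difference of $g$ involves $x_m$. Therefore
\[
\epsilon D(t_M)\cdots D(t_1)g=\epsilon T(t_M)D(t_{M-1})\cdots D(t_1)g=\epsilon D(t_{M-1})\cdots D(t_1)T(t_M)g.
\]
As $T(t_M)g\in A_n$ has degree at most $N$, the identity \eqref{DT-eq} follows by induction on $M$.
\end{proof}

\section{Nondegenerate subspaces}\label{geom-sect}

Fix $0\leq d\leq n$ and $m>n+N$. The goal of this section is the following result.

\begin{theorem}\label{f-thm}
There is a homogeneous element $f\in A_n$ of degree $N$ such that
\begin{enumerate}
\item[(a)] setting $x_1=\dots=x_n=0$ in $f$ gives $\sum_{\mu\in\cM}S_\mu$, and
\item[(b)] for $a\in[m]^N$, we have $\partial^af=4^k$ if $a\in\iR(y_{d,n})$, and $\partial^af=0$ otherwise.
\end{enumerate}
\end{theorem}

The link between involution words and orbit closures goes back to Richardson and Springer \cite{RS}, and our proof of (b) is a version of an argument of Brion \cite{Brion}. Other formulas for the classes of such orbit closures appear in \cite{Wyser}. The ingredient that gives (a) is Lemma~\ref{cell-lem}.

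\subsection{Relative positions}

Let $V=\CC^{2m}$ have the ordered basis $e_{-m},\dots,e_{-1},e_1,\dots,e_m$ and the symmetric form with $(e_i,e_j)=\delta_{i,-j}$. Let $V_{\leq j}$ be the span of the vectors $e_i$ with $i\leq j$, and define $V_{<j}$ likewise. Let $\bG=\mathrm{SO}(V)$, and let $\bB\subset\bG$ be the Borel subgroup that preserves every $V_{\leq j}$.

We view $B_m$ as a subgroup of $\mathrm{O}(V)$ by letting $y$ send $e_i$ to $e_{y(i)}$. The element $t_0$ normalizes $\bB$, and $\mathrm{O}(V)$ is the disjoint union of the double cosets $\bB y\bB$ for $y\in B_m$.

Let $\cU$ be the set of nondegenerate subspaces of $V$ of dimension $d+m-n$. This set is open in a Grassmannian, and it is a single $\bG$-orbit by Witt's theorem. For $U\in\cU$, let $\theta_U\in\mathrm{O}(V)$ act as $-1$ on $U$ and as $1$ on $U^\perp$. Define $y(U)\in B_m$ by $\theta_U\in\bB\,y(U)\,\bB$. The element $y=y(U)$ is an involution, and
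\begin{equation}\label{rank-eq}
\dim(V_{\leq i}\cap\theta_UV_{\leq j})=|\{h\leq j: y(h)\leq i\}|.
\end{equation}

For $y\in B_n$, let $y^+\in B_m$ be the extension of $y$ that negates $n+1,\dots,m$. None of the letters $n+1,\dots,m$ is an ascent of $y^+$. Consequently, $\iR(y_{d,n})$ is exactly the set of words in the alphabet $[m]$ that lead from $\tau^+$ to $y_{d,n}^+$ by ascents. Since $\hgt(y^+)-\hgt(y)$ does not depend on $y$, we also have $\hgt(y_{d,n}^+)-\hgt(\tau^+)=N$.

The \emph{jumps} of a subspace $U$ are the indices $j$ with $U\cap V_{\leq j}\neq U\cap V_{<j}$. The Schubert cell $C_\mu$, which has codimension $|\mu|$, consists of the subspaces whose jumps $j_1<j_2<\cdots$ satisfy
\[
\dim V_{\leq j_i}=\dim(V/U)+i-\mu_i .
\]
From this formula, we have $\mu\in\cM$ if and only if the jumps are $j_1<\dots<j_d$ followed by $n+1,\dots,m$, where
\begin{equation}\label{jump-eq}
j_i=-j_{d+1-i}\ \text{ for }1\leq i\leq k,\qquad\text{and}\qquad j_{k+1}=1\ \text{ if $d$ is odd}.
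\end{equation}

\begin{lemma}\label{cell-lem}
The following properties hold:
\begin{enumerate}
\item[(a)] We have $y(U)=y_{d,n}^+$ for all $U$ in a dense open subset of $\cU$.
\item[(b)] The set $\{U\in\cU:y(U)=\tau^+\}$ has the form $\bigsqcup_{\mu\in\cM}Y_\mu$, where each $Y_\mu$ is dense and open in $C_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq c\leq n$, let $\cO_c$ be the set of $U\in\cU$ for which $y(U)$ negates every $j>c$. By \eqref{rank-eq}, this means that $V_{<j}\cap\theta_UV_{\leq-j}=0$ for all $j>c$. Hence $\cO_c$ is open.

Suppose $U\in\cO_c$, and write $\theta=\theta_U$ and $E=V_{\leq-c-1}$. Since $E^\perp\cap\theta E=0$, the subspace $E\oplus\theta E$ is nondegenerate. Its orthogonal complement $V'=E^\perp\cap\theta E^\perp$ is $\theta$-stable, and we have
\[
V=E\oplus\theta E\oplus V'\qquad\text{and}\qquad E^\perp=E\oplus V'.
\]
For $|i|\leq c$ it follows that $V_{\leq i}=E\oplus V'_{\leq i}$, where $V'_{\leq i}=V'\cap V_{\leq i}$. Thus
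\begin{equation}\label{red-eq}
V_{\leq i}\cap\theta V_{\leq j}=V'_{\leq i}\cap\theta V'_{\leq j}\qquad\text{whenever }|i|,|j|\leq c.
\end{equation}
The subspace $U'=U\cap E^\perp$ is $\theta$-stable and so lies in $V'$. It is therefore the $(-1)$-eigenspace of $\theta$ on $V'$. This space is nondegenerate of dimension $\dim U-\dim E=d-n+c$.

First take $c=n-d$. Then $U'=0$, so $\theta$ is trivial on $V'$, and \eqref{rank-eq} and \eqref{red-eq} give $y(U)=y_{d,n}^+$. The set $\cO_c$ is nonempty, as it contains the span of the vectors $e_j+e_{-j}$ with $j>c$. This proves (a).

Now take $c=n$. The jumps of $U$ are $n+1,\dots,m$ together with a $d$-element set $J\subset\{\pm1,\dots,\pm n\}$. By \eqref{rank-eq} and \eqref{red-eq}, we have $y(U)\in\{1^+,t_0^+\}$ if and only if $V'_{\leq-j}$ is $\theta$-stable for all $2\leq j\leq n$. In this event $y(U)=\tau^+$, since $\det\theta=(-1)^{d+m-n}$.

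Let $\rho=\frac12(1-\theta)$, which restricts to the orthogonal projection $V'\to U'$. For $I=V'_{\leq-j}$ with $j\in[n]$, we have $I\cap U'\subset\rho(I)$, with equality if and only if $I$ is $\theta$-stable. Moreover
\[
\dim(I\cap U')=|\{i\in J:i\leq-j\}|
\quad\text{and}\quad
\dim\rho(I)=d-\dim(U'\cap I^\perp)=|\{i\in J:i\geq j\}|.
\]
It follows that $y(U)=\tau^+$ if and only if $J\setminus\{\pm1\}$ is closed under negation. When this holds and $d$ is even, $J$ contains both or neither of $\pm1$. When it holds and $d$ is odd, $J$ contains exactly one of $\pm1$, and the inclusion $I\cap U'\subset\rho(I)$ for $j=1$ shows that $1\in J$. These are the conditions \eqref{jump-eq}.

We conclude that the set in (b) is the union of the sets $Y_\mu=\cO_n\cap C_\mu$ for $\mu\in\cM$. Each $Y_\mu$ is nonempty. Indeed, it contains the span of the vectors $e_{\pm j_i}$ for $i\in[k]$, the vectors $e_j+e_{-j}$ for $j>n$, and, if $d$ is odd, the vector $e_1+e_{-1}$. As $C_\mu$ is irreducible, $Y_\mu$ is dense in it.
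\end{proof}

\subsection{Galleries}

Fix $U_0\in\cU$ and let $\theta=\theta_{U_0}$. For a flag $F=g\bB\in\bG/\bB$, set $y(F)=y(g^{-1}U_0)$. Let $\bP_i=\bB\cup\bB s_i\bB$. The \emph{$i$-line} through $F$ is $g\bP_i/\bB\cong\mathbb{P}^1$.

The following lemma is standard \cite{LV,RS}. We include a proof for completeness.

\begin{lemma}\label{line-lem}
Let $L$ be the $i$-line through $F$, and let $y=y(F)$. Then $y(F')\in\{y,\ y\rtimes s_i\}$ for all $F'\in L$. If $i$ is not an ascent of $y$, then the number of $F'\in L$ with $y(F')=y\rtimes s_i$ is two when $s_iy=ys_i$, and is one otherwise.
\end{lemma}

\begin{proof}
Write $s=s_i$ and $\bP=\bP_i$ and $F=g\bB$. For $g_1,g_2\in\mathrm{O}(V)$, let $\pos(g_1\bB,g_2\bB)\in B_m$ index the double coset containing $g_1^{-1}g_2$. Then $y(F')=\pos(F',\theta F')$. For $F'\in L$, this is an involution in $\{y,sy,ys,sys\}$. This proves the first claim.

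Assume that $i$ is not an ascent of $y$, so that $z=y\rtimes s$ is the shortest of these elements. Let
\[
X=\{(F_1,F_2)\in L\times\theta L:\pos(F_1,F_2)=z\}.
\]
Since $z=z^{-1}$, this set is preserved by $(F_1,F_2)\mapsto(\theta F_2,\theta F_1)$. Choose $g'\in g\bP$ with $\theta g\bP=g'z\bP$. Then $X$ consists of the pairs $(g'h\bB,g'zh'\bB)$ with $h,h'\in\bP$ and $h^{-1}zh'\in\bB z\bB$.

If $sz\neq zs$ then $\ell(szs)=\ell(z)+2$, which forces $h,h'\in\bB$. Thus $X$ is a single pair, and by symmetry this pair has the form $(F',\theta F')$.

If $sz=zs$ then $z$ fixes $\alpha_i$. Hence $z$ normalizes the Levi factor of $\bP$, as well as the intersection of this factor with $\bB$. Taking $h$ and $h'$ in the Levi factor, we see that $X$ is the graph of an isomorphism $\phi:L\to\theta L$. By symmetry, $\theta\circ\phi$ is an automorphism of $L$ whose square is the identity. Its fixed points are the flags $F'$ with $y(F')=z$. It does not fix $F$, so it has exactly two fixed points.
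\end{proof}

Let $\cV_{\leq j}$ be the tautological bundle on $\bG/\bB$ with fiber $gV_{\leq j}$ at $g\bB$, and define $\cV_{<j}$ likewise. Define an algebra morphism $\varphi:A_m\to H^*(\bG/\bB)$ as follows. First substitute $p_r=\frac12(x_1^r+\dots+x_m^r)$, and then send $x_i$ to $c_1(\cV_{\leq i}/\cV_{<i})$. The substitution commutes with each $s_i$. So by \cite{Demazure}, the map $\varphi$ intertwines $\partial_i$ with the operator that pushes forward along $\bG/\bB\to\bG/\bP_i$ and then pulls back.

\begin{proof}[Proof of Theorem~\ref{f-thm}]
For $\mu\in\cM$, let
\[
\Omega_\mu=\{g\bB:g^{-1}U_0\in\overline{C_\mu}\}\qquad\text{and}\qquad\Omega_\mu^\circ=\{g\bB:g^{-1}U_0\in Y_\mu\}.
\]
The map $g\mapsto g^{-1}U_0$ from $\bG$ to the Grassmannian is smooth, because its image is an open orbit. Hence the degeneracy locus $\Omega_\mu$ is reduced of pure codimension $N$. By Lemma~\ref{cell-lem}, the subset $\Omega_\mu^\circ$ is dense and open in $\Omega_\mu$.

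Let $j_1<\dots<j_d$ be the jumps in \eqref{jump-eq}. Since $V/U_0$ is a trivial bundle, the Kempf--Laksov formula \cite{KL} gives
\begin{equation}\label{KL-eq}
[\Omega_\mu]=\det\bigl(c_{\mu_i+h-i}(-\cV_{\leq j_i})\bigr)_{1\leq i,h\leq d}.
\end{equation}
The even power sums of $x_1,\dots,x_m$ vanish in $H^*(\bG/\bB)$. Therefore $c(-\cV_{\leq-1})$, which is the image of $\prod_{i=1}^m(1-x_i)^{-1}$, is equal to $\varphi(\sum_rq_r)$. More generally, $c(-\cV_{\leq j})$ is the image under $\varphi$ of
\[
\Bigl(\sum_rq_r\Bigr)\prod_{1\leq i<-j}(1-x_i)\ \text{ if }j<0,
\qquad\text{and of}\qquad
\Bigl(\sum_rq_r\Bigr)\prod_{1\leq i\leq j}(1+x_i)^{-1}\ \text{ if }j>0 .
\]
Since each $|j_i|\leq n$, inserting these series in \eqref{KL-eq} defines a homogeneous element $f_\mu\in A_n$ with $\varphi(f_\mu)=[\Omega_\mu]$. Setting $x_1=\dots=x_n=0$ turns $f_\mu$ into $S_\mu$. Thus (a) holds for $f=\sum_{\mu\in\cM}f_\mu$.

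Now fix $a\in[m]^N$ and a flag $F_N$. A \emph{gallery} is a sequence $(F_N,F_{N-1},\dots,F_0)$ in which each $F_{j-1}$ lies on the $a_j$-line through $F_j$. The galleries form a Bott--Samelson variety, which is a tower of $N$ projective line bundles. It maps to $\bG/\bB$ by taking the flag $F_0$. Pushing forward one step at a time shows that the integral of $\varphi(f)$ over this variety is $\partial^af$.

Choose $F_N$ to be general. By Kleiman's transversality theorem \cite{Kleiman}, the preimage of each $\Omega_\mu$ is finite and reduced, and maps into $\Omega_\mu^\circ$. By Lemma~\ref{cell-lem}, we have $y(F_N)=y_{d,n}^+$, and $\partial^af$ is the number of galleries with $y(F_0)=\tau^+$.

Along such a gallery the height falls by $N$ in $N$ steps. By Lemmas~\ref{ht-lem} and \ref{line-lem}, it must fall at every step. That is, $a_j$ is an ascent of $y(F_{j-1})$ and $y(F_j)=y(F_{j-1})\rtimes s_{a_j}$ for all $j$. There are thus no such galleries unless $a\in\iR(y_{d,n})$.

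Suppose $a\in\iR(y_{d,n})$. Lemma~\ref{line-lem} gives two choices for $F_{j-1}$ when $s_{a_j}$ commutes with $y(F_j)$, and one choice otherwise. The commuting steps are the ones that change $\nu$, so there are $\nu(y_{d,n})-\nu(\tau)=2k$ of them. Hence $\partial^af=4^k$.
\end{proof}

\begin{example}
Let $n=d=2$. Then $\cM=\{(2),(1,1)\}$, and the corresponding jumps $j_1<j_2$ are $-2<2$ and $-1<1$. Both determinants are equal to $q_2-x_1q_1$, so $f=4p_1(p_1-x_1)$. We get $\partial^af=4$ for $a\in\{12,21\}=\iR(y_{2,2})$, and $\partial^af=0$ for all other two-letter words.
\end{example}

\section{Product formulas}\label{prod-sect}

\subsection{Rectangles}

We can now prove the first assertion in Theorem~\ref{main-thm}.

\begin{theorem}\label{prod-thm}
If $0\leq d\leq n$ then $2^k\sum_{b\in\fR(y_{d,n})}\Psi(b)=S_{R_k}S_{R_{k'}}=\Psi(\nabla_\shuffle([\pi_k]\otimes[\pi_{k'}]))$.
\end{theorem}

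\begin{proof}
Apply Proposition~\ref{dd-prop} to the element $f$ in Theorem~\ref{f-thm}. Together with Lemma~\ref{rect-lem}, this gives
\[
4^k\sum_{a\in\iR(y_{d,n})}2^{-o(a)}\Psi(\underline a)=\sum_{\mu\in\cM}S_\mu=S_{R_k}S_{R_{k'}}.
\]
By Proposition~\ref{fold-prop}, each $b\in\fR(y_{d,n})$ contributes $2^k\Psi(b)$ to the left side. The second equality in the theorem follows from \eqref{pi-eq}, since $\Psi$ is an algebra morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count-thm}]
The product $\nabla_\shuffle([\pi_k]\otimes[\pi_{k'}])$ is a sum of $\binom{N}{|R_k|}f^{R_k}f^{R_{k'}}$ words. Every word on either side of Theorem~\ref{prod-thm} contributes $2^N$ to the coefficient of $t_1t_2\cdots t_N$.
\end{proof}

\subsection{Staircases}

In the rest of this section, assume that $d\in\{n-1,n\}$ and write $\lambda=\lambda(n,k)$. We have $k=\lfloor n/2\rfloor$ when $y_{d,n}=w_0$, and $k=\lceil n/2\rceil-1$ when $y_{d,n}=t_0w_0$. In both cases the sides of $R_{k'}$ have lengths $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.

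\begin{proof}[Proof of Theorem~\ref{conj-thm}]
Let $H(\mu)$ be the product of the hook lengths of $\mu$, so that $f^\mu=|\mu|!/H(\mu)$. By Theorem~\ref{count-thm}, it suffices to show that $H(\lambda)=2^kH(R_k)H(R_{k'})$.

Let $\eta_c=\prod_{i=1}^c(2i-1)!!$ be the hook product of the staircase $(c,\dots,2,1)$, and let $j=n-1-k$. Divide the diagram of $\lambda$ into three regions. The cells to the right of column $k$ contribute $\eta_j$. The last $k$ rows contribute $\eta_k$. The remaining cells $(r,c)\in[j+1]\times[k]$ have hook lengths $2(n+1-r-c)$, which are twice those of a $(j+1)\times k$ rectangle. Hence
\[
H(\lambda)=2^{k(j+1)}\,\eta_j\,\eta_k\,H(R_k).
\]
It remains to check that $H(R_{k'})=2^{jk}\eta_j\eta_k$. Since $j+k=n-1$ and $|j-k|\leq1$, this amounts to the identities
\[
H(c\times c)=2^{c(c-1)}\eta_{c-1}\eta_c\qquad\text{and}\qquad H(c\times(c+1))=2^{c^2}\eta_c^2 .
\]
These hold by induction. Adding a column to a $c\times c$ square multiplies $H$ by $(2c)!/c!=2^c(2c-1)!!$. Then adding a row multiplies $H$ by $(2c+1)!/c!=2^c(2c+1)!!$.
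\end{proof}

To lift this identity to symmetric functions, we need three classical facts. For integers $a,b\geq0$ that are not both zero, let
\[
M_{a,b}=q_aq_b+2\sum_{i=1}^b(-1)^iq_{a+i}q_{b-i}.
\]
Also let $M_{0,0}=M_{\infty,\infty}=0$ and $M_{a,\infty}=-M_{\infty,a}=q_a$. The matrix $M$ is skew-symmetric. For sequences of indices $X$ and $Y$, write $M_{X,Y}$ for the corresponding submatrix and $\Pf(X)$ for the Pfaffian of $M_{X,X}$.
\begin{enumerate}
\item[(i)] The Schur $Q$-function $Q_X$ of a strict partition $X$ is $\Pf(X)$ if $X$ has even length. Otherwise it is $\Pf(X0)=\Pf(X\infty)$ \cite[\S III.8]{Mac}.
\item[(ii)] If $c\leq n/2$ then $S_{R_c}=Q_{(n-1,n-3,\dots,n-2c+1)}$ \cite{Worley}; see also \cite{DeWitt}.
\item[(iii)] By a theorem of Cayley, $\det M_{Xa,Xb}$ is $\Pf(Xa)\Pf(Xb)$ if $X$ has odd length, and is $\Pf(X)\Pf(Xab)$ if $X$ has even length; see \cite{Knuth}.
\end{enumerate}

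The next result completes the proof of Theorem~\ref{main-thm}. The first case in its proof is a known formula for the square of a Schur $Q$-function \cite[\S III.8]{Mac}.

\begin{proposition}
It holds that $2^kS_\lambda=S_{R_k}S_{R_{k'}}$.
\end{proposition}

\begin{proof}
Applying $\Theta$ to $s_{(a,1^b)}=\sum_i(-1)^ih_{a+i}e_{b-i}$ gives $S_{(a,1^b)}=\frac12(M_{a,b}+q_aq_b)$. Suppose $\lambda$ has Frobenius coordinates $(a_1-1,\dots,a_r-1\mid b_1,\dots,b_r)$, and let $A=a_1\cdots a_r$ and $B=b_1\cdots b_r$. Giambelli's formula, followed by bordering the determinant, gives
\begin{equation}\label{border-eq}
2^rS_\lambda=\det(M_{a_i,b_j}+q_{a_i}q_{b_j})=\det M_{A,B}+\det M_{A\infty,B\infty}.
\end{equation}
Let $X=(n-1,n-3,\dots,n-2k+1)$, so that $S_{R_k}=Q_X$.

If $k=\lfloor n/2\rfloor$ then $r=k$ and $A=B=X$ and $S_{R_{k'}}=Q_X$. One term on the right of \eqref{border-eq} vanishes, and the other is $Q_X^2$.

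Otherwise $n=2k+2$. Then $r=k+1$ and $A=X1$ and $B=X0$ and $S_{R_{k'}}=Q_{X1}$. Subtracting row and column $0$ from row and column $\infty$ shows that $\Pf(Y0\infty)=\Pf(Y)$ for any strict partition $Y$ of even length. Note also that $\det M_{A\infty,B\infty}=\det M_{X\infty1,X\infty0}$. By (iii), the right side of \eqref{border-eq} is therefore
\[
\begin{cases}
\Pf(X1)\Pf(X0)+\Pf(X\infty)\Pf(X10\infty)&\text{if $k$ is odd},\\
\Pf(X)\Pf(X10)+\Pf(X1\infty)\Pf(X0\infty)&\text{if $k$ is even}.
\end{cases}
\]
In both cases this is $2Q_XQ_{X1}$, as required.
\end{proof}

Our argument does not produce a bijection, so the following remains open.

\begin{problem}
Find an explicit bijection from $\fR(w_0)$ to the standard tableaux of shape $\lambda(n,\lfloor n/2\rfloor)$.
\end{problem}

\section{Exotic Knuth equivalence}\label{exotic-sect}

Let $\sim$ be a congruence on words that preserves the multiset of letters. We work in the quotient of $\QQ\langle u_1,u_2,\dots\rangle$ by $\sim$, which has the equivalence classes as a basis. By \eqref{cauchy-eq}, every class has a symmetric image under $\Psi$ provided that $Z_m(s)$ and $Z_m(t)$ commute for all $m$. This way of proving symmetry is due to Fomin and Greene \cite{FG}.

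Let $\sigma_m=u_1+\dots+u_m$ and $Z_0(t)=1$, and write $[g,h]=gh-hg$. The following lemma reduces the problem to commutation with one element of degree one. Reductions of a similar kind for elementary symmetric functions appear in \cite{BF}.

\begin{lemma}\label{comm-lem}
If $[\sigma_m,Z_m(t)]=0$ for all $m$, then $[Z_m(s),Z_m(t)]=0$ for all $m$.
\end{lemma}

\begin{proof}
We use induction on $m$. Define linear operators on power series in $s$ and $t$ by
\[
\delta(g)=\sigma_mg-g\sigma_{m-1}\qquad\text{and}\qquad\gamma_t(g)=Z_m(t)\,g\,Z_{m-1}(t)^{-1}.
\]
By hypothesis, $\delta$ commutes with $\gamma_s$ and $\gamma_t$. We have $\delta(1)=u_m$, and \eqref{Z-eq} gives $\gamma_t(1-tu_m)=1+tu_m$. Thus $(1-t\delta)\gamma_t(1)=(1+t\delta)(1)$, and consequently
\[
\gamma_s\gamma_t(1)=\frac{1+t\delta}{1-t\delta}\,\gamma_s(1)=\frac{1+t\delta}{1-t\delta}\cdot\frac{1+s\delta}{1-s\delta}\,(1).
\]
The last expression is symmetric in $s$ and $t$. By induction, so is
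\[
Z_m(s)Z_m(t)=\gamma_s\gamma_t(1)\cdot Z_{m-1}(s)Z_{m-1}(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exotic-thm}]
For $b<c$, let $\xi_{bc}=[u_b,u_c]u_b$. The relations \eqref{exotic-eq} give
\[
u_c[u_b,u_c]=0\qquad\text{and}\qquad u_b\,\xi_{bc}=0,
\]
the second because $bbcb\sim bcbb$. For $a<b<c$ they also give
\[
u_b[u_a,u_c]=[u_a,u_c]u_b=0\qquad\text{and}\qquad[u_a,\xi_{bc}]=0,
\]
the last because $abcb\sim bcba$ and $acbb\sim cabb\sim cbba$.

For $0\leq b<c$, let $L_{b,c}(t)=u_c+t[\sigma_b,u_c]$. Expanding both sides and using these relations, we find that
\begin{align}
L_{b,c}(t)(1+tu_b)&=(1+tu_b)\bigl(L_{b-1,c}(t)+t^2\xi_{bc}\bigr)\qquad\text{for }b\geq1,\label{L1-eq}\\
\sigma_c(1+tu_c)&=(1+tu_c)\bigl(\sigma_{c-1}+L_{c-1,c}(t)\bigr).\label{L2-eq}
\end{align}

We claim that $L_{b,c}(t)Z_b(t)=Z_b(t)L_{b,c}(-t)$. This is clear if $b=0$. For $b\geq1$ we have $Z_b(t)=(1+tu_b)Z_{b-1}(t)(1-tu_b)^{-1}$, and $\xi_{bc}$ commutes with $Z_{b-1}(t)$. Hence, by \eqref{L1-eq} and induction on $b$,
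\[
L_{b,c}(t)Z_b(t)=(1+tu_b)Z_{b-1}(t)\bigl(L_{b-1,c}(-t)+t^2\xi_{bc}\bigr)(1-tu_b)^{-1}.
\]
The right side equals $Z_b(t)L_{b,c}(-t)$, by \eqref{L1-eq} with $t$ replaced by $-t$. This proves the claim.

In the same way, \eqref{L2-eq}, the claim, and induction on $c$ give
\[
\sigma_cZ_c(t)=(1+tu_c)Z_{c-1}(t)\bigl(\sigma_{c-1}+L_{c-1,c}(-t)\bigr)(1-tu_c)^{-1}=Z_c(t)\sigma_c .
\]
The theorem now follows from Lemma~\ref{comm-lem}.
\end{proof}

\end{document}
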